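\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,bbm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Tilt}{\mathbf{Tilt}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dE}{\mathrm{dE}}
\newcommand{\qFL}{\mathbbm{q}\mathbb{FL}}
\newcommand{\bHom}{\overline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\FPdim}{FPdim}

\theoremstyle{plain}
\newtheorem*{MainTheorem}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
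\newtheorem{Remark}[Theorem]{Remark}

\title{Mixed Higher Verlinde Categories in Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a simple simply connected group, and let $\zeta$ be a root of unity in an algebraically closed field of characteristic $p>0$. We construct ribbon tensor categories $\Ver^{\zeta}_{p^{(n)}}(G)$ as abelian envelopes of quotients of the category of tilting modules for the quantum group of $G$. There is no restriction on $p$ or on the order of $\zeta$, and Donkin's tilting module conjecture is not used. In this generality, we construct a quantum Frobenius-Lusztig embedding, prove a Steinberg tensor product theorem, and determine the Grothendieck ring and the symmetric center. This extends results of D\'ecoppet for $\mathrm{SL}_2$, and of Newton for $\zeta=1$ and large $p$. We also answer in the negative a question of D\'ecoppet on incompressibility in characteristic two.
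\end{abstract}

\tableofcontents

\section*{Introduction}

The higher Verlinde categories $\Ver_{p^n}$ of \cite{BEO,Cou} are the abelian envelopes of the quotients of the category of tilting modules for $\mathrm{SL}_2$ in characteristic $p$. It is now known that every finite symmetric tensor category in characteristic $p$ fibres over one of them \cite{CF}. Braided versions $\Ver^{\zeta}_{p^{(n)}}$, the mixed Verlinde categories, were obtained in \cite{STWZ} from the quantum group of $\mathrm{SL}_2$ at a root of unity $\zeta$ in the same field. Their structure was worked out by D\'ecoppet \cite{Dec}. He found an embedding $\Ver_{p^{n-1}}\hookrightarrow\Ver^{\zeta}_{p^{(n)}}$, described the simple objects and the Grothendieck ring, and showed that the symmetric center is $\Ver_{p^{n-1}}$ or its even part. His arguments rely on explicit knowledge of the tilting modules in rank one, which is not available for other groups.

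The closest work in higher rank is that of Newton \cite{New}. For a reductive group $G$ with Coxeter number $h$ and for $p\geq\max(h,2h-4)$, he constructs symmetric tensor categories $\Ver_{p^n}(G)$, together with Frobenius embeddings and a tensor product theorem. He also shows that a quantum analogue exists for $p\geq 2h-2$, and leaves its properties open. The bound $p\geq 2h-4$ gives access to Donkin's tilting module conjecture, which is false in small characteristic \cite{BNPS}. The bound $p\geq h$ gives a principal $\mathrm{SL}_2$, and the finiteness needed to apply an existence theorem for abelian envelopes due to Stroi\'nski (see \cite[Theorem 2.4.1]{CEO}).

We remove all of these hypotheses, and we extend the central results of \cite{Dec} to every simple simply connected group. There are two main steps. The first is a triangularity property of tilting modules, lemma \ref{lem:triangular}, which holds unconditionally and replaces Donkin's tensor product formula. It yields both the abelian envelope and its simple objects. The second is theorem \ref{thm:encircling}, which says that the matrix algebra of the Steinberg module is a \emph{split} quotient of the quantum coordinate algebra. Splitting is essential, because the passage to the Verlinde category is not exact. We derive it from a result of Fargues and Scholze on equivariant sheaves \cite{FS} and from Shimizu's non-degeneracy criteria \cite{Shi}, using the description of quantum groups by de-equivariantization that goes back to \cite{AG} (see \cite{Neg} for arbitrary roots of unity in characteristic zero). From \cite{New}, we borrow the idea of enlarging the category of tilting modules so that it contains Frobenius twists.

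\subsection*{Results}

Let $\kk$ be an algebraically closed field of characteristic $p>0$, let $G$ be a simple simply connected group with weight lattice $X$, and let $\zeta\in\kk$ be a root of unity. The following notations are explained in section \ref{sec:prelim}. The braiding of the quantum group is governed by the form $q(\lambda,\mu)=\zeta^{(\lambda,\mu)}$. The quantum Frobenius has as its target the quantum group of a group $G^{\sharp}$, of the same or of the dual type, at a parameter $\sigma=\pm1$. Its iterates give lattices $X\supset X_1\supset X_2\supset\cdots$, sets of restricted weights $\Lambda_m$, Steinberg modules $\St_m=\T(\rho_m)$, and Frobenius twists $\T_m(\mu)$, $\mu\in X_m^+$, of the indecomposable tilting modules of $G^{\sharp}$. For $m\geq 1$, we let $C_m$ be the set of $\mu\in X_m^+$ such that $p\nmid\dim\T_m(\mu)$. If $p\geq h$, this is a dilation of the fundamental alcove of $G^{\sharp}$.

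\begin{MainTheorem}
Let $G$, $p$ and $\zeta$ be arbitrary, and let $n\geq 2$. The quotient of the category of tilting modules by the largest tensor ideal that does not kill $\St_{n-1}$ has an abelian envelope $\Ver^{\zeta}_{p^{(n)}}(G)$. It is a non-semisimple ribbon tensor category with enough projectives, and it has the following properties:
\begin{enumerate}
\item Its indecomposable projective objects are the images of the $\T(\lambda)$ with $\lambda\in\rho_{n-1}+\Lambda_{n-1}+C_{n-1}$. In particular, it is finite if $p\geq h$.
\item (Quantum Frobenius-Lusztig) There is a braided embedding
$$\qFL:\Ver^{\sigma}_{p^{n-1}}(G^{\sharp})\hookrightarrow\Ver^{\zeta}_{p^{(n)}}(G).$$
\item (Steinberg tensor product theorem) There are simple objects $\mathrm{L}_{\zeta}(\kappa)$, $\kappa\in\Lambda_1$, such that $(\kappa,E)\mapsto\mathrm{L}_{\zeta}(\kappa)\otimes\qFL(E)$ is a bijection from the pairs with $E$ simple in $\Ver^{\sigma}_{p^{n-1}}(G^{\sharp})$ onto the simple objects of $\Ver^{\zeta}_{p^{(n)}}(G)$.
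\item Its Grothendieck ring is $\mathbb{Z}[X]^W/(\ch\T_{n-1}(\mu)\mid\mu\notin C_{n-1})$. That of its stable category is the further quotient by $\ch\St_{n-1}$.
\item If $p\geq h$, its category of projective objects lifts to a semisimple Verlinde category of $G$ in characteristic zero, and the two tensor categories have the same Frobenius-Perron dimension.
\item If $\zeta\neq\pm1$, its symmetric center is the part of $\Ver^{\sigma}_{p^{n-1}}(G^{\sharp})$ whose weights lie in the lattice $X^{\circ}=\{\lambda\in X\mid q(\lambda,\mu)^2=1\text{ for all }\mu\in X\}$.
\item A braided tensor functor out of it is fully faithful as soon as its restriction to the symmetric center is.
\end{enumerate}
\end{MainTheorem}

\noindent For $G=\mathrm{SL}_2$, these are the categories of \cite{STWZ,Dec}, up to sign conventions for the ribbon structure. There, $X^{\circ}$ is $X_1$ if $\zeta$ has odd order and $2X_1$ otherwise, so that part 6 specializes to the two cases of \cite{Dec}. For $\zeta=1$ and $p\geq\max(h,2h-4)$, we recover the categories of \cite{New}. For $\zeta=1$ and smaller $p$, we obtain further symmetric tensor categories.

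Some hypothesis is needed in part 5, since the category is infinite for $G=\mathrm{SL}_3$ and $p=2$, as follows from \cite{BEEO}. The results of \cite{Dec} on blocks, invertible objects, Serre subcategories, and fullness of the functor from tilting modules are not generalized here. On the other hand, D\'ecoppet asks whether $\Ver^{\zeta}_{2^{(n)}}(\mathrm{SL}_2)$ is incompressible as a plain tensor category for $n\geq2$. We show in proposition \ref{prop:compressible} that, for $n=2$ and $\zeta\neq1$, it is not.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor Categories}

Our terminology is that of \cite{EGNO}. An embedding is a fully faithful tensor functor whose image is closed under subquotients. In a braided category with braiding $\beta$, two objects centralize each other if their double braiding is the identity. An object is transparent if it centralizes every object, and the transparent objects form the symmetric center.

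Let $\mathcal{T}$ be a Karoubian rigid braided $\kk$-linear category with finite dimensional Hom-spaces and $\End(\one)=\kk$. An object $P$ is splitting if $P\otimes f$ is the direct sum of an isomorphism and a zero map for every morphism $f$. The category $\mathcal{T}$ is separated if every non-zero morphism remains non-zero after tensoring with some splitting object.

\begin{Theorem}[{\cite[Section 2]{BEO}, \cite[Theorem 1.9]{New}}]\label{thm:envelope}
Assume that $\mathcal{T}$ is separated, and let $\mathcal{P}$ be its ideal of splitting objects. The category $\mathcal{C}$ of finite length linear functors $\mathcal{P}^{op}\to\mathrm{Vec}$ is a tensor category with enough projectives. The functor $F:\mathcal{T}\to\mathcal{C}$, $N\mapsto\Hom(-,N)$, is faithful and monoidal, and identifies $\mathcal{P}$ with the projective objects. It is an abelian envelope: every faithful monoidal functor from $\mathcal{T}$ to a tensor category extends uniquely to a tensor functor on $\mathcal{C}$.
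\end{Theorem}

\noindent Braidings and twists extend from $\mathcal{P}$ to $\mathcal{C}$, and braided functors have braided extensions.

For objects $V$ and $Y$ of a rigid braided category, we define the encircling map
$$\phi_{V,Y}:=(\mathrm{ev}_V\otimes Y)\circ(V^*\otimes\beta_{Y,V}\beta_{V,Y}):V^*\otimes V\otimes Y\to Y.$$
It is natural in $Y$, and $\phi_{V,Y\otimes Z}=\phi_{V,Y}\otimes Z$ if $Z$ centralizes $V$. In a ribbon category, precomposing with the coevaluation gives a natural endomorphism $\chi_V$ of the identity functor.

\subsection{Tilting Modules in the Mixed Case}

We write $X^+$ for the dominant weights of $G$, $Q$ for the root lattice, $\alpha_i$ for the simple roots, $\omega_i$ for the fundamental weights, $\rho$ for their sum, and $w_0$ for the longest element of the Weyl group $W$. We set $\lambda_i=\langle\lambda,\alpha_i^{\vee}\rangle$ and $\hgt\lambda=\langle\lambda,\rho^{\vee}\rangle$. The height is positive on non-zero dominant weights. We normalize the invariant form so that short roots have squared length $2$, put $d_i=(\alpha_i,\alpha_i)/2$, and let $D$ be the least positive integer with $D(X,X)\subset\mathbb{Z}$. We fix a $D$-th root $\zeta^{1/D}$ of $\zeta$, so that $q(\lambda,\mu)=\zeta^{(\lambda,\mu)}$ is defined, and set $\zeta_i=\zeta^{d_i}$.

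Let $\Mod=\Mod^{\zeta}(G)$ be the ribbon category of finite dimensional $X$-graded modules for Lusztig's divided power quantum group over $\kk$, with generators $E_i^{(a)}$ and $F_i^{(a)}$. The following facts are standard (see \cite{Lus,APW,Par,RH} and \cite[Chapters II.E and II.H]{Jan}). It is a highest weight category with simple modules $L(\lambda)$, Weyl modules $\Delta(\lambda)$ and dual Weyl modules $\nabla(\lambda)$, the last two having the characters given by Weyl's formula. Modules with a good filtration, that is a filtration by dual Weyl modules, are closed under tensor products. The category $\Tilt$ of tilting modules is closed under tensor products, duals, and restriction to the rank one quantum group attached to a simple root. Its indecomposable objects $\T(\lambda)$ satisfy $\T(\lambda)^*\cong\T(-w_0\lambda)$, their characters form a basis of $\mathbb{Z}[X]^W$, and $K^b(\Tilt)\simeq D^b(\Mod)$.

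The module $\nabla(\lambda)^*$ is generated over the positive part of the quantum group by its lowest weight vector, subject to the relations $E_i^{(a)}=0$ for $a>\lambda_i$. Hence, for any module $M$,
\begin{equation}\label{eq:hom}
\Hom(\Delta(\nu),M\otimes\nabla(\lambda))\cong\{x\in M_{\nu-\lambda}\mid E_i^{(a)}x=0\text{ for all }i\text{ and }a>\lambda_i\}.
\end{equation}

The endomorphism $\chi_V$ acts on $L(\nu)$ by the scalar $\sum_{\mu}\dim V_{\mu}\,q(\nu+\rho,\mu)^2$. As $\kk[X]^W$ separates the $W$-orbits in $\Hom(X,\kk^{\times})$, the $\chi_V$ with $V$ tilting decompose $\Mod$ as a direct sum, according to the orbit of the \emph{central character}
$$t_{\nu}:=q(\nu+\rho,-)^2.$$

\subsection{The Quantum Frobenius}

If $\zeta\neq\pm1$, we let $\ell_i$ be the order of $\zeta_i^2$. If $\zeta=\pm1$, we put $\ell_i=p$. We set $p_i^{(0)}=1$ and $p_i^{(m)}=\ell_ip^{m-1}$ for $m\geq1$, and define
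$$X_m=\{\lambda\mid p_i^{(m)}\text{ divides }\lambda_i\},\quad\Lambda_m=\{\lambda\mid0\leq\lambda_i<p_i^{(m)}\},\quad\rho_m=\sum_i(p_i^{(m)}-1)\omega_i,$$
as well as $X_m^+=X_m\cap X^+$. Let $G^{\sharp}$ be the simply connected group with weight lattice $X_1$ and simple roots $\ell_i\alpha_i$. Its Weyl vector is $\rho_1+\rho$, and we write $Q^{\sharp}$ for its root lattice.

Lusztig's Frobenius homomorphism sends $E_i^{(a)}$ to the divided power of order $a/\ell_i$ of a Chevalley generator for $G^{\sharp}$ if $\ell_i$ divides $a$, and to zero otherwise, and likewise for $F_i^{(a)}$. It induces an embedding
$$\Mod^{\sigma}(G^{\sharp})\hookrightarrow\Mod^{\zeta}(G),$$
where $\sigma=\pm1$ is the parameter for which the form of $G^{\sharp}$ is the restriction of $q$ to $X_1$. We refer to \cite[35.1.9, 35.1.10, 35.5.2]{Lus}, and to \cite{Len,Neg} for the smallest orders. These formulas preserve the divided power forms, so they specialize to $\kk$. If $\zeta=\pm1$, then $\Mod$ is identified with $\Rep(G)$ as an abelian category by rescaling the generators by signs \cite[33.2.3]{Lus}, and the embedding is the usual Frobenius twist.

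We write $\Mod_1$ for the image. On its objects, $(\zeta_i-\zeta_i^{-1})E_i$ and $(\zeta_i-\zeta_i^{-1})F_i$ act by zero, and so do their conjugates under the braid group. The product formula for the R-matrix then shows that the braiding of an object of $\Mod_1$ with any module is the flip, multiplied by $q(\lambda,\mu)$ on vectors of weights $\lambda$ and $\mu$. In particular, the embedding is braided.

Iterating, we get tensor subcategories $\Mod=\Mod_0\supset\Mod_1\supset\Mod_2\supset\cdots$, with the weights of $\Mod_m$ lying in $X_m$. Each $\Mod_m$ is again the module category of a quantum group, so that all of our results apply to it. We denote its Weyl, dual Weyl and tilting modules by $\Delta_m(\mu)$, $\nabla_m(\mu)$ and $\T_m(\mu)$, with $\mu\in X_m^+$.

\section{Properties of Tilting Modules in the Mixed Case}

\subsection{The Steinberg Component}

We set $\St_m=\T(\rho_m)$. The next result is well known for algebraic groups \cite[II.10.5]{Jan} and for roots of unity of odd order. We include a proof that covers all cases.

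\begin{Proposition}\label{prop:steinberg}
The modules whose composition factors have highest weights in $\rho_m+X_m^+$ form a direct summand $\Mod^{(m)}$ of $\Mod$. The module $\St_m$ is simple and self-dual, and $\St_m\otimes-:\Mod_m\to\Mod^{(m)}$ is an equivalence. It sends $\Delta_m(\mu)$, $\nabla_m(\mu)$ and $\T_m(\mu)$ to $\Delta(\rho_m+\mu)$, $\nabla(\rho_m+\mu)$ and $\T(\rho_m+\mu)$.
\end{Proposition}
\begin{proof}
By iteration, we may take $m=1$. A dominant weight $\nu$ is in $\rho_1+X_1^+$ if and only if $\nu+\rho\in X_1$. If $\zeta\neq\pm1$, this means that $t_{\nu}$ is trivial on $Q$, which is a $W$-invariant condition. This gives the direct summand. If $\zeta=\pm1$, we use the linkage principle instead. As $\rho_1$ is the element of least height in $\rho_1+X_1^+$, the module $\Delta(\rho_1)$ is simple, and so it is $\St_1$. It is self-dual because $-w_0\rho_1=\rho_1$.

For $M\in\Mod_1$, a vector killed by the $E_i^{(a)}$ with $a\geq\ell_i$ is killed by all the $E_i^{(a)}$ with $a>0$. By \eqref{eq:hom}, the space $\Hom(\Delta(\nu),M\otimes\St_1)$ is therefore $\Hom(\Delta_1(\nu-\rho_1),M)$ if $\nu\in\rho_1+X_1^+$, and zero otherwise. So $\nabla_1(\mu)\otimes\St_1$ has socle $L(\rho_1+\mu)$ and highest weight $\rho_1+\mu$, whence it embeds into $\nabla(\rho_1+\mu)$. The two characters agree by Weyl's formula, so this is an isomorphism. The statement for Weyl modules follows by duality.

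Thus, our faithful functor preserves tilting modules and the dimensions of the Hom-spaces between them. It is then fully faithful on tilting modules, and sends $\T_1(\mu)$ to $\T(\rho_1+\mu)$. Consequently it is a derived equivalence. Being exact and faithful, it is an equivalence.
\end{proof}

We write the component of a module $N$ in $\Mod^{(m)}$ as $\St_m\otimes\Gamma_m(N)$. The functor $\Gamma_m:\Mod\to\Mod_m$ is exact, and preserves tilting modules and good filtrations. Tensoring with $M\in\Mod_m$ preserves $\Mod^{(m)}$, and by adjunction also its complement. Hence $\Gamma_m(N\otimes M)\cong\Gamma_m(N)\otimes M$.

Let $[P,N]_m$ be the largest submodule of $N\otimes P^*$ that lies in $\Mod_m$. It represents the functor $M\mapsto\Hom(M\otimes P,N)$ on $\Mod_m$. In particular,
\begin{equation}\label{eq:inthom}
[\St_m\otimes V,N]_m\cong\Gamma_m(N\otimes V^*).
\end{equation}

Let $\mathbf{P}_m$ be the thick ideal of $\Tilt$ generated by $\St_m$.

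\begin{Lemma}\label{lem:ideal}
The indecomposable objects of $\mathbf{P}_m$ are the $\T(\rho_m+\nu)$ with $\nu\in X^+$. Their characters span the ideal of $\mathbb{Z}[X]^W$ generated by $\ch\St_m$.
\end{Lemma}
\begin{proof}
In rank one, the first statement is part of the classification of ideals in \cite[Section 5]{STWZ}. In any rank, it implies the second, since the decomposition of the modules $\St_m\otimes\T(\nu)$ is then unitriangular. Comparing degrees, we see that in rank one a tilting module is in $\mathbf{P}_m$ as soon as its character is divisible by $\ch\St_m$.

In general, $\T(\rho_m+\nu)$ is a summand of $\St_m\otimes\T(\nu)$. Conversely, let $\T(\lambda)\in\mathbf{P}_m$, and restrict to the rank one quantum group of $\alpha_i$. The product form of $\ch\St_m$ shows that the character of the restriction of $\St_m$ is divisible by the quantum integer $[p_i^{(m)}]$. Hence all summands of the restriction of $\St_m$, and so of $\T(\lambda)$, have highest weight at least $p_i^{(m)}-1$. One summand of the latter has highest weight $\lambda_i$. Therefore $\lambda-\rho_m$ is dominant.
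\end{proof}

\subsection{Triangularity}

For $\kappa\in\Lambda_m$, we put $\hat{\kappa}=2\rho_m+w_0\kappa$. Every weight in $\rho_m+X^+$ is uniquely of the form $\hat{\kappa}+\mu$, with $\kappa\in\Lambda_m$ and $\mu\in X_m^+$.

\begin{Lemma}\label{lem:triangular}
Let $\kappa,\kappa'\in\Lambda_m$ with $\hgt\kappa'\geq\hgt\kappa$, and let $\mu\in X_m^+$. Then
$$[\T(\hat{\kappa}'+\mu),\T(\kappa)]_m\cong\begin{cases}\T_m(\mu)^*&\text{if }\kappa'=\kappa,\\0&\text{otherwise.}\end{cases}$$
\end{Lemma}
\begin{proof}
The tilting module $P=\St_m\otimes\T_m(\mu)\otimes\T(\rho_m-\kappa')^*$ has highest weight $\hat{\kappa}'+\mu$, so it has $\T(\hat{\kappa}'+\mu)$ as a summand. By \eqref{eq:inthom},
$$[P,\T(\kappa)]_m\cong\Gamma_m\big(\T(\kappa)\otimes\T(\rho_m-\kappa')\big)\otimes\T_m(\mu)^*.$$
The module $\T(\kappa)\otimes\T(\rho_m-\kappa')$ has highest weight $\rho_m+\kappa-\kappa'$, of height at most $\hgt\rho_m$. Its component in $\Mod^{(m)}$ is thus $\St_m$ if $\kappa'=\kappa$, and zero otherwise. This settles the second case.

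If $\kappa'=\kappa$, then $[P,\T(\kappa)]_m\cong\T_m(\mu)^*$ is indecomposable, so exactly one indecomposable summand of $P$ contributes to it. By lemma \ref{lem:ideal}, any summand other than $\T(\hat{\kappa}+\mu)$ is of the form $\T(\rho_m+\nu)$ with $\nu$ dominant and $\hgt\nu<\hgt\rho_m-\hgt\kappa+\hgt\mu$. It is a summand of $\St_m\otimes\T(\nu)$, so its contribution is a summand of $\Gamma_m(\T(\kappa)\otimes\T(\nu)^*)$. The weights of this last module have height at most $\hgt\kappa+\hgt\nu-\hgt\rho_m<\hgt\mu$. Such a contribution cannot be $\T_m(\mu)^*$.
\end{proof}

\subsection{Tensor Ideals}

We now fix $n\geq1$, and set $S=\St_{n-1}$. For $0\leq j\leq n-1$, we have $S\cong\St_j\otimes S_j$, where $S_j=\T_j(\rho_{n-1}-\rho_j)$ is a Steinberg module of $\Mod_j$. Following \cite{New}, we consider the full subcategory
$$\mathbf{K}_j=\{M\in\Mod_j\mid S\otimes M\text{ is tilting}\},\qquad\mathbf{K}=\mathbf{K}_0.$$
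By proposition \ref{prop:steinberg}, the condition is equivalent to $S_j\otimes M$ being tilting in $\Mod_j$. So $\mathbf{K}_j$ contains the tilting modules of $\Mod_j$, and $\mathbf{K}_{n-1}$ consists of them. A self-dual object is a summand of its third tensor power. It follows that $\mathbf{K}_j$ is a Karoubian rigid monoidal category, and that $\mathbf{P}_{n-1}$ is a thick ideal of $\mathbf{K}$. For $N\in\mathbf{K}$, it also follows that $S\otimes\Gamma_jN$ is a summand of $S\otimes\St_j\otimes N$. Hence $\Gamma_j(\mathbf{K})\subset\mathbf{K}_j$.

Let $\mathbf{I}_j$ be the class of morphisms $f:M\to N$ in $\mathbf{K}_j$ such that every composite
$$S_j\to M\otimes V\xrightarrow{f\otimes V}N\otimes V\to S_j,\qquad V\in\mathbf{K}_j,$$
is zero, and put $\mathbf{I}=\mathbf{I}_0$. As $\End(S_j)=\kk$, this is the largest tensor ideal of $\mathbf{K}_j$ that does not contain the identity of $S_j$. If a composite as above is non-zero for $j=0$, tensoring it with $S\otimes S$ yields a non-zero composite in which $V$ is tilting. So $\mathbf{I}$ restricts to the largest tensor ideal of $\Tilt$ that does not kill $S$.

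We write $\bHom_j$ for the morphisms in $\mathbf{K}_j/\mathbf{I}_j$, and $\bHom=\bHom_0$. As $S_{n-1}=\one$, the category $\mathbf{K}_{n-1}/\mathbf{I}_{n-1}$ is the semisimplification of the category of tilting modules of $\Mod_{n-1}$. Its simple objects are the $\T_{n-1}(\mu)$ with $\mu\in C_{n-1}$. Here $C_0$ is to be read as the set of $\mu$ for which $\T(\mu)$ has non-zero quantum dimension.

\begin{Lemma}\label{lem:quotient}
Let $0\leq j\leq n-1$.
\begin{enumerate}
\item A morphism of $\mathbf{K}_j$ lies in $\mathbf{I}_j$ if and only if it lies in $\mathbf{I}$.
\item If $f$ is a morphism of $\mathbf{K}$ and $S\otimes f\in\mathbf{I}$, then $f\in\mathbf{I}$.
\item For $M\in\mathbf{K}_j$, $P\in\mathbf{P}_j$ and $N\in\mathbf{K}$, we have naturally
$$\bHom(M\otimes P,N)\cong\bHom_j(M,[P,N]_j).$$
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $f$ be in $\mathbf{K}_j$. Applying $\Gamma_j$ turns a composite $S\to S$ through $f\otimes V$ into a composite $S_j\to S_j$ through $f\otimes\Gamma_jV$ given by the same scalar. Tensoring with $\St_j$ goes in the other direction. This proves the first part.

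If $f\notin\mathbf{I}$, then the identity of $S$ is in the ideal generated by $f$. The identity of $S^{\otimes3}$, and so that of $S$, is then in the ideal generated by $S\otimes f$. This proves the second part.

For the third, passing to summands and using duality reduces us to $P=\St_j$. A morphism $\St_j\otimes M\to N$ is the composite of $\St_j\otimes g$, for a unique $g:M\to\Gamma_jN$, with the inclusion of a direct summand. By the first two parts, it is in $\mathbf{I}$ exactly when $g\in\mathbf{I}_j$.
\end{proof}

Combining this with lemma \ref{lem:triangular}, we obtain the formula on which section \ref{sec:verlinde} is based. For $\kappa,\kappa'\in\Lambda_j$ with $\hgt\kappa'\geq\hgt\kappa$, for $\mu\in X_j^+$, and naturally in $M\in\mathbf{K}_j$,
\begin{equation}\label{eq:key}
\bHom\big(\T(\hat{\kappa}'+\mu),\T(\kappa)\otimes M\big)\cong\begin{cases}\bHom_j(\T_j(\mu),M)&\text{if }\kappa'=\kappa,\\0&\text{otherwise.}\end{cases}
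\end{equation}
In particular, $\T(\hat{\kappa}+\mu)$ is non-zero modulo $\mathbf{I}$ if $\T_j(\mu)$ is. The converse also holds, because $\T(\hat{\kappa}+\mu)$ is a summand of $\T(\hat{\kappa})\otimes\T_j(\mu)$.

\subsection{Encircling the Steinberg Module}

In this subsection, we assume that $\zeta\neq\pm1$. We write $\St=\St_1$ and $A=\St\otimes\St^*$, the matrix algebra of $\St$. The map $\phi_{V,\St}$ corresponds to a map $\phi_V:V^*\otimes V\to A$.

\begin{Theorem}\label{thm:encircling}
There is a tilting module $V$ such that $\phi_V:V^*\otimes V\to A$ is a split epimorphism.
\end{Theorem}

The proof needs three lemmas. Recall that $X^{\circ}=\{\lambda\mid q(\lambda,X)^2=1\}$. The map $\lambda\mapsto q(\lambda,\lambda)$ is a homomorphism $X^{\circ}\to\{\pm1\}$, and we let $X^{ev}$ be its kernel. We have $Q^{\sharp}\subset X^{ev}\subset X^{\circ}\subset X_1$. The index of $X^{ev}$ in $X$ is prime to $p$, as $\kk^{\times}$ has no $p$-torsion. Let $H$ be the quotient of $G^{\sharp}$ with character lattice $X^{ev}$. Then the order of $\pi_1(H)$ is prime to $p$. This is where we use that $G$ is simply connected.

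\begin{Lemma}\label{lem:transparent}
A module is transparent if and only if it lies in $\Mod_1$ and its weights lie in $X^{\circ}$. Those with weights in $X^{ev}$ form a symmetric tensor category equivalent to $\Rep(H)$, compatibly with the highest weight structures.
\end{Lemma}
\begin{proof}
The description of the braiding with $\Mod_1$ shows that the condition is sufficient. Let $M$ be transparent, let $x\in M_{\mu}$, and let $v$ be the highest weight vector of $\Delta(\nu)$. The double braiding sends $v\otimes x$ to $q(\nu,\mu)^2v\otimes x$, plus a non-zero multiple of $(\zeta_i-\zeta_i^{-1})F_iv\otimes E_ix$ for each $i$, plus terms whose first factor has other weights. Hence $\mu\in X^{\circ}$, and $E_iM=0$ whenever $\ell_i>1$. Using lowest weight vectors, we also get $F_iM=0$ for such $i$. So $E_i^{(a)}$ and $F_i^{(a)}$ vanish on $M$ unless $\ell_i$ divides $a$.

The composition factors of $M$ lie in $\Mod_1$, so $M\otimes\St\cong M'\otimes\St$ with $M'\in\Mod_1$ by proposition \ref{prop:steinberg}. The vanishing just found also holds on $M'\otimes M^*$. By \eqref{eq:hom}, the injection $\Hom(M,M')\to\Hom(M\otimes\St,M'\otimes\St)$ is then bijective. Therefore $M\cong M'$.

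The last statement is the usual untwisting of signs (compare \cite{Neg}). Choose a bicharacter $b:X^{ev}\times X^{ev}\to\{\pm1\}$ with $q(\lambda,\mu)=b(\lambda,\mu)b(\mu,\lambda)$, and put $\gamma_i=\ell_i\alpha_i$. On vectors of weight $\lambda$, define
$$e_i=b(\gamma_i,\lambda)E_i^{(\ell_i)},\qquad f_i=\zeta_i^{\ell_i^2}\,b(\gamma_i,\gamma_i)b(\lambda,\gamma_i)F_i^{(\ell_i)}.$$
These satisfy the classical Chevalley relations. If we equip the forgetful functor with the tensor structure given by $b$, they become primitive and the braiding becomes the flip. These identities only involve signs. They hold over $\mathbb{Z}$, and so pass to the divided powers.
\end{proof}

We identify $\Rep(H)$ with this subcategory of $\Mod$. Let $\mathcal{O}=\kk[H]$ with the conjugation action, and let $\mathfrak{m}$ be the ideal of the unit element. We use the following result from \cite[Section VIII.5]{FS}: \emph{if $H$ is a connected reductive group and $p$ does not divide the order of the torsion of $\pi_1(H)$, then $\mathcal{O}/\mathfrak{m}$ lies in the subcategory of the derived category of $H$-equivariant $\mathcal{O}$-modules generated, under shifts, cones and retracts, by the $\mathcal{O}\otimes U$ with $U\in\Rep(H)$.}

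\begin{Lemma}\label{lem:FS}
Let $M$ be an $H$-equivariant flat $\mathcal{O}$-module with a good filtration. Then $M^H\to(M/\mathfrak{m}M)^H$ is surjective.
\end{Lemma}
\begin{proof}
Let $\mathcal{Q}$ be the category of summands of the equivariant modules $\mathcal{O}\otimes U$ with $U$ tilting. The modules $\mathcal{O}$, $\mathfrak{m}$ and $\mathcal{O}/\mathfrak{m}$ have good filtrations. So there are no higher extensions from an object of $\mathcal{Q}$ to an object of $\mathcal{Q}$, to $\mathfrak{m}$, or to $\mathcal{O}/\mathfrak{m}$. By the first vanishing and the quoted result, $\mathcal{O}/\mathfrak{m}$ is quasi-isomorphic to a bounded complex $K^{\bullet}$ in $\mathcal{Q}$. By the third, its terms of positive degree split off, so we may assume that $K^{\bullet}$ is a finite left resolution. By the second, the augmentation $K^0\to\mathcal{O}/\mathfrak{m}$ lifts to $\mathcal{O}$.

Now $M\otimes_{\mathcal{O}}K^{\bullet}$ is a finite left resolution of $M/\mathfrak{m}M$. Its terms are summands of modules $M\otimes U$ with $U$ tilting, so they have no higher $H$-cohomology. Hence $(M\otimes_{\mathcal{O}}K^0)^H\to(M/\mathfrak{m}M)^H$ is surjective, and this map factors through $M^H$.
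\end{proof}

Let $\mathbb{O}=\int^{V\in\Mod}V^*\otimes V$ be the quantum coordinate algebra, an algebra in the ind-completion of $\Mod$. It contains $\mathcal{O}=\int^{U\in\Rep(H)}U^*\otimes U$ as a central subalgebra. The maps $\phi_V$ assemble into an algebra map $\mathbb{O}\to A$. As $\Rep(H)$ is transparent, this map factors through $\mathbb{L}:=\mathbb{O}/\mathfrak{m}\mathbb{O}$. We write $[P,N]_H$ for the part of $[P,N]_1$ with weights in $X^{ev}$. For $P\in\mathbf{P}_1$, the functor $[P,-]_H$ is exact, commutes with tensoring by $\Rep(H)$, and preserves good filtrations, by \eqref{eq:inthom}.

\begin{Lemma}\label{lem:deequivariantization}
The $\mathcal{O}$-module $[A,\mathbb{O}]_H$ is flat, and $\mathbb{L}\to A$ has a section in $\Mod$.
\end{Lemma}
\begin{proof}
Let $\mathcal{B}$ be the de-equivariantization of $\Mod$ by $H$, that is, the braided category of finitely generated modules over the regular representation of $H$ in the ind-completion of $\Mod$. Let $\dE:\Mod\to\mathcal{B}$ be the free module functor. The space $\Hom_{\mathcal{B}}(\dE M,\dE N)$ is the underlying vector space of $[M,N]_H$.

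Firstly, we check that $\mathcal{B}$ is a finite tensor category. Let $P$ be the sum of the $\St\otimes\T(\lambda)^*$ over a set of dominant representatives $\lambda$ of $X/X^{ev}$. If $\nu+\lambda\in\rho_1+X^{ev}$, then $L(\nu)\otimes\T(\lambda)$ has the composition factor $L(\nu+\lambda)$, so $[P,L(\nu)]_H\neq0$. Thus $\omega=[P,-]_H$ is exact and faithful. By monadicity, it identifies $\Mod$ with the $H$-equivariant modules over the finite dimensional algebra $\mathfrak{a}=[P,P]_H$. It then identifies $\mathcal{B}$ with all finite dimensional $\mathfrak{a}$-modules, and $\dE$ with the forgetful functor.

As $H$ is smooth, the radical of $\mathfrak{a}$ is $H$-stable. Hence $\dE$ sends simple objects to semisimple ones, and every simple or projective object of $\mathcal{B}$ is a summand of some $\dE M$. These objects are dualizable, hence flat, and so all objects are flat. Every object is then dualizable, being the cokernel of a map between dualizable objects. The objects $\dE\one$ and $\dE\St$ are semisimple with one dimensional endomorphism algebras, so they are simple. Moreover $\dE\St$ is projective.

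Secondly, we prove flatness. The coalgebra $\int^V\omega(V)^*\otimes\omega(V)$ of matrix coefficients of equivariant $\mathfrak{a}$-modules is the smash coproduct $\mathfrak{a}^*\otimes\kk[H]$. Its $\mathfrak{a}$-bimodule structure commutes with multiplication by $\kk[H]$, and its fibre at the unit element is $\mathfrak{a}^*$. For $P'\in\mathbf{P}_1$, the functor $(B,B')\mapsto\Hom_{\mathcal{B}}(\dE P',B^*\otimes B')$ is exact in each variable. It is therefore given by tensoring with a projective module $N$ over $\mathfrak{a}^e=\mathfrak{a}\otimes\mathfrak{a}^{op}$. Taking coends, we get
$$[P',\mathbb{O}]_H\cong N\otimes_{\mathfrak{a}^e}(\mathfrak{a}^*\otimes\kk[H]),$$
which is a projective $\mathcal{O}$-module. Its fibre at the unit element is $[P',\mathbb{L}]_H\cong N\otimes_{\mathfrak{a}^e}\mathfrak{a}^*$. As $P'$ is arbitrary, this also shows that $\dE\mathbb{L}$ is the coend $\int^{B\in\mathcal{B}}B^*\otimes B$.

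Thirdly, we construct the section. Modules over $\dE\mathbb{L}$ in $\mathcal{B}$ are the same as objects of the Drinfeld center $\mathcal{Z}(\mathcal{B})$ (see \cite{Shi}). Under this identification, the left module $\dE A$ is the image of the simple projective object $\dE\St\boxtimes\dE\St^*$ under the canonical functor $\Psi:\mathcal{B}\boxtimes\mathcal{B}^{rev}\to\mathcal{Z}(\mathcal{B})$. We claim that $\dE A$ is simple and projective in $\mathcal{Z}(\mathcal{B})$.

An object of $\mathcal{B}$ is transparent if and only if its underlying ind-object is. By lemma \ref{lem:transparent}, the symmetric center of $\mathcal{B}$ is thus graded by $X^{\circ}/X^{ev}$, with trivial component $\mathrm{Vec}$. If $X^{\circ}=X^{ev}$, then $\Psi$ is an equivalence by \cite[Theorem 4.2]{Shi}, and the claim follows. Otherwise $p\neq2$, and the symmetric center is generated by an invertible object $g$ of order two. By \cite[Lemma 4.8 and Theorem 4.9]{Shi}, the image of $\Psi$ and the centralizer of $g$ both have Frobenius-Perron dimension $\FPdim(\mathcal{B})^2/2$, so they coincide. This subcategory is a direct summand of $\mathcal{Z}(\mathcal{B})$, as the double braiding with $g$ is an involution. By the same dimension count, $\Psi$ identifies it with the de-equivariantization of $\mathcal{B}\boxtimes\mathcal{B}^{rev}$ by $g\boxtimes g$. Finally, $g\otimes\dE\St\not\cong\dE\St$, because $[\St,M\otimes\St]_H=0$ if $M\in\Mod_1$ has no weight in $X^{ev}$. So $\dE\St\boxtimes\dE\St^*$ remains simple and projective, as claimed.

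Being also injective, $\dE A$ spans a semisimple block of $\mathcal{Z}(\mathcal{B})$. Its multiplicity in the regular module $\dE\mathbb{L}$ is $\dim\Hom_{\mathcal{B}}(\one,\dE A)=1$. Hence the module maps $\dE A\to\dE\mathbb{L}$ form a line, which is spanned by a section of the non-zero map $\dE\mathbb{L}\to\dE A$. This line is cut out in $[A,\mathbb{L}]_H$ by $H$-equivariant linear equations, so it is an $H$-submodule. The group $H$ has no non-trivial characters. Therefore the section is invariant, that is, it is a morphism of $\Mod$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:encircling}]
Order the dominant weights by increasing height. As in any highest weight category, $\mathbb{O}$ has an exhaustive filtration with successive quotients $\Delta(\lambda)^*\otimes\nabla(\lambda)$. In particular, $\mathbb{O}$ has a good filtration, and so does $M=[A,\mathbb{O}]_H$. We have $M/\mathfrak{m}M=[A,\mathbb{L}]_H$. By lemmas \ref{lem:FS} and \ref{lem:deequivariantization}, there is a section $s:A\to\mathbb{O}$ of the map $\mathbb{O}\to A$.

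The module $\T(\lambda)^*\otimes\T(\lambda)$ maps to the step of the filtration indexed by $\lambda$. It surjects onto $\Delta(\lambda)^*\otimes\nabla(\lambda)$, and the kernel of this surjection has a good filtration. Since $A$ is tilting, it has no extensions by this kernel. By induction along the filtration, $s$ lifts to a finite direct sum of modules $\T(\lambda)^*\otimes\T(\lambda)$. We take for $V$ the direct sum of these $\T(\lambda)$.
\end{proof}

\section{Mixed Higher Verlinde Categories}\label{sec:verlinde}

We keep the notations $n$, $S$, $\mathbf{K}$ and $\mathbf{I}$, and allow $\zeta$ to be arbitrary again.

\subsection{Existence and Basic Properties}

\begin{Theorem}\label{thm:existence}
The categories $\Tilt/\mathbf{I}$ and $\mathbf{K}/\mathbf{I}$ are separated. In both, the indecomposable splitting objects are the $\T(\hat{\kappa}+\mu)$ with $\kappa\in\Lambda_{n-1}$ and $\mu\in C_{n-1}$. They therefore have a common abelian envelope, which is a ribbon tensor category with enough projectives. It is not semisimple if $n\geq2$.
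\end{Theorem}
\begin{proof}
Put $m=n-1$, and let $\mathcal{P}$ be the image of $\mathbf{P}_m$ in $\mathbf{K}/\mathbf{I}$. By lemma \ref{lem:ideal} and the comment following \eqref{eq:key}, its indecomposable objects are the ones listed.

Let $\mathcal{C}$ be the abelian category of linear functors $\mathcal{P}^{op}\to\mathrm{Vec}$ that vanish on all but finitely many indecomposables. For $N\in\mathbf{K}$, the functor $F(N)=\bHom(-,N)$ belongs to $\mathcal{C}$. Indeed, for $\lambda\in\Lambda_m$ and $\mu\in X_m^+$, the module $\T(\rho_m+\lambda+\mu)$ is a summand of $S\otimes\T(\lambda)\otimes\T_m(\mu)$, and
$$\bHom(S\otimes\T(\lambda)\otimes\T_m(\mu),N)\cong\bHom_m\big(\T_m(\mu),\Gamma_m(N\otimes\T(\lambda)^*)\big)$$
vanishes for almost all $(\lambda,\mu)$ by semisimplicity. So $F$ identifies $\mathcal{P}$ with the projective objects of $\mathcal{C}$. Let $Y_{\kappa,\mu}$ be the simple top of $F(\T(\hat{\kappa}+\mu))$. Formula \eqref{eq:key} with $j=m$ says:
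\begin{itemize}
\item[$(*)$] For $\mu\in C_m$, the object $F(\T(\kappa)\otimes\T_m(\mu))$ has the composition factor $Y_{\kappa,\mu}$ exactly once, and its other composition factors $Y_{\kappa',\mu'}$ satisfy $\hgt\kappa'<\hgt\kappa$.
\end{itemize}

An object $M$ of $\mathbf{K}$ acts on $\mathcal{C}$ by $(M\triangleright Y)(P)=Y(M^*\otimes P)$, and we have $M\triangleright F(N)\cong F(M\otimes N)$. This functor is exact, and its two adjoints are of the same form, so it preserves injective objects. By proposition \ref{prop:steinberg} and lemma \ref{lem:quotient}, there are no non-zero morphisms in $\mathcal{P}$ between $S$ and any other indecomposable object, in either direction. Thus $F(S)$ is injective. Every projective object of $\mathcal{C}$ is a summand of some $M\triangleright F(S)$, and so is injective as well.

Consider the class of $Y\in\mathcal{C}$ such that $P\triangleright Y$ is projective for all $P\in\mathcal{P}$. It contains every $F(N)$. As projective objects are injective, if it contains two terms of a short exact sequence, then it contains the third. By $(*)$ and induction on $\hgt\kappa$, it contains all simple objects, and so it is the whole of $\mathcal{C}$.

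Let now $f$ be a morphism of $\mathbf{K}$, and let $P\in\mathcal{P}$. The kernel, image and cokernel of $F(P\otimes f)=P\triangleright F(f)$ are projective. As $F$ is fully faithful on $\mathcal{P}$, the morphism $P\otimes f$ is split modulo $\mathbf{I}$. So $\mathcal{P}$ consists of splitting objects, and both categories are separated by the second part of lemma \ref{lem:quotient}.

Theorem \ref{thm:envelope} now applies. Any splitting object $P$ is projective in the envelope, so it is a summand of $S^*\otimes S\otimes P$, and lies in $\mathcal{P}$. Hence both envelopes are $\mathcal{C}$. If $n\geq2$, then $\rho_m\neq0$, so that $\one\notin\mathcal{P}$ is not projective.
\end{proof}

We denote this category by $\Ver^{\zeta}_{p^{(n)}}(G)$, or by $\Ver^{\zeta}_{p^n}(G)$ if $\zeta=\pm1$. We write $\mathbb{T}(\lambda)$ for the image of $\T(\lambda)$. In the rest of the paper, we assume $n\geq2$ and abbreviate
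$$\mathcal{C}=\Ver^{\zeta}_{p^{(n)}}(G),\qquad\mathcal{E}=\Ver^{\sigma}_{p^{n-1}}(G^{\sharp}).$$
Thus $\mathcal{E}$ is the abelian envelope of $\mathbf{K}_1/\mathbf{I}_1$.

\begin{Remark}
Suppose that a monoidal functor from $\Tilt$ to a tensor category sends $S$ to a non-zero projective object, and is full on the ideal generated by $S$. Then every morphism outside its kernel generates the identity of $S$, so that the kernel is $\mathbf{I}$. This identifies $\mathcal{C}$ with the categories of \cite{BEO,STWZ,New} whenever those are defined.
\end{Remark}

\subsection{The Quantum Frobenius-Lusztig Functor}

\begin{Theorem}\label{thm:qFL}
The inclusion $\mathbf{K}_1\subset\mathbf{K}$ induces a braided embedding $\qFL:\mathcal{E}\hookrightarrow\mathcal{C}$. The functor $\mathbb{T}(\rho_1)\otimes\qFL(-)$ is an equivalence from $\mathcal{E}$ onto a direct summand of $\mathcal{C}$, whose indecomposable projective objects are the projective $\mathbb{T}(\nu)$ with $\nu\in\rho_1+X_1$.
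\end{Theorem}
\begin{proof}
By lemma \ref{lem:quotient}, the braided functor $\mathbf{K}_1/\mathbf{I}_1\to\mathbf{K}/\mathbf{I}\to\mathcal{C}$ is faithful. It therefore extends to a braided tensor functor $\qFL$.

The functor $\mathbb{T}(\rho_1)\otimes\qFL(-)$ is exact. By proposition \ref{prop:steinberg} and lemma \ref{lem:quotient}, it maps the projective objects of $\mathcal{E}$ fully faithfully onto those projective objects of $\mathcal{C}$ that come from $\Mod^{(1)}$. There are no morphisms between these and the other indecomposable projective objects. This proves the second statement. As tensoring with $\mathbb{T}(\rho_1)$ is exact and faithful, $\qFL$ is itself fully faithful and sends simple objects to simple objects. Hence it is an embedding.
\end{proof}

From now on, we view $\mathcal{E}$ as a tensor subcategory of $\mathcal{C}$.

\subsection{The Tensor Product Theorem}

In this subsection, $\kappa$ ranges over $\Lambda_1$, and $\hat{\kappa}=2\rho_1+w_0\kappa$. By lemma \ref{lem:ideal} and the comment following \eqref{eq:key}, the indecomposable projective objects of $\mathcal{C}$ are the $\mathbb{T}(\hat{\kappa}+\mu)$ for which the image of $\T_1(\mu)$ is an indecomposable projective object of $\mathcal{E}$. If that object covers the simple object $E$, we write $Y(\kappa,E)$ for the top of $\mathbb{T}(\hat{\kappa}+\mu)$. We set $\mathrm{L}_{\zeta}(\kappa)=Y(\kappa,\one)$.

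\begin{Theorem}\label{thm:tensorproduct}
For every $\kappa\in\Lambda_1$ and every simple object $E$ of $\mathcal{E}$, we have $\mathrm{L}_{\zeta}(\kappa)\otimes E\cong Y(\kappa,E)$. Thus, these products are simple and pairwise distinct, and they exhaust the simple objects of $\mathcal{C}$.
\end{Theorem}
\begin{proof}
Let $\mathcal{C}_{<\kappa}$ be the Serre subcategory generated by the $Y(\kappa',E')$ with $\hgt\kappa'<\hgt\kappa$. Take $j=1$ in \eqref{eq:key}, with $\T_1(\mu)$ projective in $\mathcal{E}$. For $\hgt\kappa'\geq\hgt\kappa$, it computes $\Hom_{\mathcal{C}}(\mathbb{T}(\hat{\kappa}'+\mu),\mathbb{T}(\kappa)\otimes E)$ naturally in the projective object $E$ of $\mathcal{E}$. Both sides are exact in $E$, so the formula holds for every $E$. Hence, for $E$ simple, $\mathbb{T}(\kappa)\otimes E$ has the composition factor $Y(\kappa,E)$ exactly once, and its other composition factors lie in $\mathcal{C}_{<\kappa}$.

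Each $Y(\kappa',E')\otimes E$ is a subquotient of $\mathbb{T}(\kappa')\otimes(E'\otimes E)$. It follows that $\mathcal{C}_{<\kappa}$ is stable under tensoring with $\mathcal{E}$. Since $\mathrm{L}_{\zeta}(\kappa)$ is the only composition factor of $\mathbb{T}(\kappa)$ outside $\mathcal{C}_{<\kappa}$, the object $\mathrm{L}_{\zeta}(\kappa)\otimes E$ has exactly one composition factor outside $\mathcal{C}_{<\kappa}$, namely $Y(\kappa,E)$. For $Z\in\mathcal{C}_{<\kappa}$, we have
$$\Hom(Z,\mathrm{L}_{\zeta}(\kappa)\otimes E)\cong\Hom(Z\otimes E^*,\mathrm{L}_{\zeta}(\kappa))=0,$$
and similarly $\Hom(\mathrm{L}_{\zeta}(\kappa)\otimes E,Z)=0$. The socle and the top of $\mathrm{L}_{\zeta}(\kappa)\otimes E$ are therefore both equal to its composition factor $Y(\kappa,E)$, which occurs once. So this object is simple.
\end{proof}

\begin{Remark}
Applying the theorem repeatedly writes each simple object as a product of $n-1$ restricted factors and one simple object of the semisimplification. The object $\mathrm{L}_{\zeta}(\kappa)$ is defined as a composition factor of $\mathbb{T}(\kappa)$, and not as the image of the module $L(\kappa)$. This is what allows us to avoid Donkin's conjecture.
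\end{Remark}

\subsection{The Grothendieck Ring}

\begin{Proposition}
The assignment $\ch\T(\lambda)\mapsto[\mathbb{T}(\lambda)]$ induces an isomorphism of rings
$$\mathbb{Z}[X]^W/(\ch\T_{n-1}(\mu)\mid\mu\notin C_{n-1})\cong Gr(\mathcal{C}).$$
The classes of the projective objects span the ideal generated by $\ch\St_{n-1}$.
\end{Proposition}
\begin{proof}
The assignment defines a ring homomorphism $\psi:\mathbb{Z}[X]^W\to Gr(\mathcal{C})$. For $M\in\mathbf{K}$, the composition multiplicities of $F(M)$ are the numbers $\dim\bHom(\one,P^*\otimes M)$ with $P\in\mathbf{P}_{n-1}$ indecomposable. The module $P^*\otimes M$ is tilting, and so is determined by its character. Hence $\psi(\ch M)=[F(M)]$.

The characters of the $\T(\kappa)\otimes\T_{n-1}(\mu)$, with $\kappa\in\Lambda_{n-1}$ and $\mu\in X_{n-1}^+$, form a basis of $\mathbb{Z}[X]^W$, as one sees from their leading terms. Those with $\mu\notin C_{n-1}$ are killed by $\psi$. By $(*)$, the others are sent to a basis of $Gr(\mathcal{C})$. The last statement follows from lemma \ref{lem:ideal}.
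\end{proof}

\subsection{Lift to Characteristic Zero}

Assume that $p\geq h$, so that $p$ divides no $d_i$. We can then choose a complete discrete valuation ring $R$ of characteristic zero with residue field $\kk$, and a root of unity $\xi^{1/D}\in R$ lifting $\zeta^{1/D}$, such that $\xi^{2d_i}$ has order $p_i^{(n)}$ for all $i$. Let $\mathcal{V}$ be the semisimple Verlinde category of $G$ at $\xi$ over the fraction field $\mathbb{K}$ of $R$, that is, the semisimplification of the category of tilting modules \cite{AP,Saw}. The next result and its proof follow the pattern of \cite{BEO,Dec}.

\begin{Proposition}
The projective objects of $\mathcal{C}$ admit a flat braided monoidal deformation over $R$, whose generic fibre has Cauchy completion $\mathcal{V}$. Moreover, $\FPdim(\mathcal{C})=\FPdim(\mathcal{V})$.
\end{Proposition}
\begin{proof}
Tilting modules lift uniquely to $R$, and their Hom-spaces are free and commute with base change. For a tilting module $T$, we write $T_{\mathbb{K}}$ for the image of its lift in $\mathcal{V}$. As $p\geq h$, the weight $\rho_{n-1}$ lies in the fundamental alcove for $\xi$, so $S_{\mathbb{K}}$ is simple. Let $W_n$ be the affine Weyl group $W\ltimes p^{n-1}Q^{\sharp}$, acting by the dot action. We claim that
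$$\dim\Hom_{\mathcal{V}}(S_{\mathbb{K}},T_{\mathbb{K}})=\sum_{w\in W_n,\ w\cdot\rho_{n-1}\in X^+}\det(w)\,\big(T:\Delta(w\cdot\rho_{n-1})\big)=\dim\bHom(S,T).$$
The first equality is the alternating sum formula of \cite{AP} for $\xi$. The second is the same formula for the group $G^{\sharp}$ in characteristic $p$, applied to the multiplicity of $\one$ as a summand of $\Gamma_{n-1}(T)$. Here we use proposition \ref{prop:steinberg} and lemma \ref{lem:quotient}.

Let $\mathbf{I}_R$ be the ideal of morphisms over $R$ that vanish in $\mathcal{V}$. The quotient by $\mathbf{I}_R$ has free Hom-spaces. The reduction of $\mathbf{I}_R$ is a tensor ideal that does not kill $S$, so it is contained in $\mathbf{I}$. By the equality of dimensions above and duality, the two ideals agree on all morphisms out of objects of $\mathbf{P}_{n-1}$. The lifts of these objects modulo $\mathbf{I}_R$ thus form the desired deformation. Every simple object of $\mathcal{V}$ is a summand of some $(S\otimes T)_{\mathbb{K}}$.

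Let $\mathbf{r}=\sum_Y\FPdim(Y)[P(Y)]$ be the regular element of $\mathcal{C}$. Its lift is a non-zero, non-negative element of $Gr(\mathcal{V})\otimes\mathbb{R}$, on which each $[T_{\mathbb{K}}]$ acts by $\FPdim(F(T))$. These classes span $Gr(\mathcal{V})$. So the lift is a multiple of the regular element of $\mathcal{V}$, and $\FPdim(T_{\mathbb{K}})=\FPdim(F(T))$. The multiple is $1$, since $\dim\Hom(\mathbf{r},\one)=1$. Taking Frobenius-Perron dimensions finishes the proof.
\end{proof}

\subsection{The Symmetric Center}

The category $\mathcal{E}$ inherits from $\Mod_1$ a grading by $X_1/Q^{\sharp}$. We let $\mathcal{E}^{\circ}$ be the sum of the components indexed by $X^{\circ}/Q^{\sharp}$.

\begin{Theorem}\label{thm:center}
If $\zeta\neq\pm1$, the symmetric center of $\mathcal{C}$ is $\mathcal{E}^{\circ}$.
\end{Theorem}
\begin{proof}
The projective objects of $\mathcal{E}^{\circ}$ are images of transparent modules, so they centralize the projective objects of $\mathcal{C}$. Passing to quotients, we find that $\mathcal{E}^{\circ}$ is transparent.

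Conversely, let $Z\in\mathcal{C}$ be transparent. We keep writing $\St$ and $A$ for their images in $\mathcal{C}$. The natural endomorphisms $\chi_{F(V)}$, with $V$ tilting, decompose $\mathcal{C}$ according to central characters, and $\mathbb{T}(\nu)$ has central character $t_{\nu}$. The character $t_{\rho_1}$ is trivial on $Q$, and so is fixed by $W$. Thus $t_{\nu}$ is conjugate to $t_{\rho_1}$ if and only if $\nu\in\rho_1+X^{\circ}$. By theorem \ref{thm:qFL}, the corresponding summand of $\mathcal{C}$ is $\St\otimes\mathcal{E}^{\circ}$. As $Z$ is transparent, each $\chi_{F(V)}$ acts on $\St\otimes Z$ by the same scalar as on $\St$. So there is an isomorphism
$$u:\St\otimes Z\xrightarrow{\sim}\St\otimes E,\qquad E\in\mathcal{E}^{\circ}.$$

Take $V$ as in theorem \ref{thm:encircling}. Since $\phi_V$ is a split epimorphism between tilting modules, its image $F(V)^*\otimes F(V)\to A$ in $\mathcal{C}$ is an epimorphism. By naturality, $u$ intertwines the encircling maps by $F(V)$. As $Z$ and $E$ are transparent, these are $\phi_{F(V),\St}\otimes Z$ and $\phi_{F(V),\St}\otimes E$. Therefore $u$ is an isomorphism of left $A$-modules. Applying $\St^*\otimes_A-$, and using $\St^*\otimes_A\St\cong\one$, we get $Z\cong E$.
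\end{proof}

For example, suppose that $\zeta^{1/D}$ has odd order $\ell>1$, prime to $D$ and to the $d_i$. Then $G^{\sharp}=G$, the form $q$ is trivial on $X_1\times X$, and $X^{\circ}=X_1=\ell X$. In this case, the symmetric center of $\Ver^{\zeta}_{p^{(n)}}(G)$ is the whole symmetric tensor category $\Ver_{p^{n-1}}(G)$, for every $p$.

\subsection{Incompressibility}

For finite categories, the following statement is essentially proved in \cite{Dec}, by the same use of the right adjoint.

\begin{Proposition}
A braided tensor functor $\Phi:\mathcal{C}\to\mathcal{D}$ is fully faithful if its restriction to the symmetric center is.
\end{Proposition}
\begin{proof}
Let $I$ be the ind-object of $\mathcal{C}$ that represents $\Hom(\Phi(-),\one)$, and let $Z\subset I$ be a subobject in $\mathcal{C}$. For any $V$, we have $\Hom(Z\otimes V,I\otimes V)\cong\Hom(\Phi Z\otimes\Phi V,\Phi V)$. As $\Phi$ is braided and $\one$ is transparent, the inclusion $Z\otimes V\to I\otimes V$ is unchanged by precomposition with the double braiding. So $Z$ is transparent. The hypothesis then says that $Z\to I$ factors through $\one\to I$. Hence $I=\one$, and $\Phi$ is fully faithful by duality.
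\end{proof}

A tensor category is incompressible if every tensor functor out of it, braided or not, is an embedding. We end with the answer to the question from \cite{Dec} mentioned in the introduction.

\begin{Proposition}\label{prop:compressible}
Let $p=2$ and $\zeta\neq1$. The tensor category $\mathcal{C}=\Ver^{\zeta}_{2^{(2)}}(\mathrm{SL}_2)$ is not incompressible.
\end{Proposition}
\begin{proof}
The order $\ell$ of $\zeta$ is odd. We recall from \cite{Dec} that $V=\mathbb{T}(1)$ is simple, and that the projective cover $B=\mathbb{T}(2\ell-2)$ of $\one$ is a non-split extension of $\one$ by itself. Let $\epsilon$ be the composite $B\to\one\to B$. The double braiding of $B$ with $V$ induces the identity on the subobject $V$ and on the quotient $V$ of $B\otimes V$. So it is $(1+c\epsilon)\otimes V$ for a scalar $c$. The double braiding of $B$ with $V^{\otimes r}$ is then $(1+c\epsilon)^r\otimes V^{\otimes r}$, which is the identity for even $r$. In particular, $B$ centralizes $\St=\mathbb{T}(\ell-1)$.

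The object $\St$ is simple and projective, so $A=\St\otimes\St^*$ is injective with $\Hom(\one,A)=\kk$. Hence the largest subobject of $A$ with only trivial composition factors is a copy of $B$. It is a subalgebra. Naturality of $\phi_{\St,-}$ with respect to the action map $B\otimes\St\to\St$ shows that $B$ commutes with the image of $\phi_{\St}:\St^*\otimes\St\to A$. Now $\chi_{\St}$ acts on $\St$ by $\ell\neq0$. So $\phi_{\St}$ is injective on the socle of the copy of $B$ in $\St^*\otimes\St$, and its image contains $B$. Therefore $B$ is a commutative algebra.

The only proper non-zero subobject of $B$ is the unit, which is not an ideal. So $B$ is a simple algebra, and hence is exact by \cite{CSZ}. The $B$-modules in $\mathcal{C}$ thus form a tensor category, and $-\otimes B$ is a tensor functor to it. This functor is not full, because $\Hom_B(B\otimes B,B)\cong\End(B)$ has dimension two, whereas $\Hom(B,\one)$ has dimension one.
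\end{proof}

\begin{Remark}
The proof also shows that $B$ is transparent in the even part of $\Ver^{\zeta}_{2^{(2)}}(\mathrm{SL}_2)$, although $\mathcal{E}=\mathrm{Vec}$ in this case. The even part is the category attached to $\mathrm{PGL}_2$. So theorem \ref{thm:center} does not extend to groups that are not simply connected, and the statements about the even part in \cite{Dec} must exclude this case.
\end{Remark}

\end{document}
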